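\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sy}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\uJ}{\underline{\mathcal J}}
\newcommand{\oJ}{\overline{\mathcal J}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\ch}{\mathsf h}
\newcommand{\step}[1]{\smallskip\noindent\underline{\emph{Step #1.}}}

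\begin{document}

\title{Borel viscosity solutions of path-dependent PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove semicontinuity from the comparison and stability theorems of Ren and Rosestolato for fully nonlinear path-dependent PDEs. Sub- and supersolutions are only Borel functions of the path, subject to a one-sided condition in time which cannot be dropped. We bound their difference by the oscillation of the expected terminal values under weak perturbations of the law of the path, and we show that the bound is attained. As an application, the equation is well posed for every bounded Borel terminal datum whose expectation depends continuously on the law. We also prove that the mere ordering of the terminal values implies comparison if and only if the underlying family of laws is of semilinear type.
\end{abstract}

\section{Introduction}

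Our subject is the comparison principle for the path-dependent equation
\begin{equation}\label{intro}
-\partial_tu(t,\omega)-G\big(t,\omega,\partial_\omega u(t,\omega),\partial^2_{\omega\omega}u(t,\omega)\big)=0,\qquad 0\le t<T,
\end{equation}
in which $\omega$ is a continuous path in $\R^m$, and $G$ may be degenerate and neither convex nor concave. Viscosity solutions whose test functions are tangent in mean were introduced in \cite{EKTZ,ETZ}. For degenerate equations, comparison was proved in \cite{RTZ17} among functions which are uniformly continuous for a metric of $L^p$ type. The semilinear case is treated in \cite{RTZ20,Ren}.

Ren and Rosestolato \cite{RR} randomized the stopping time in the definition, and obtained stability and comparison for semicontinuous functions. Their comparison result \cite[Theorem 6.9]{RR} requires semicontinuity for a metric of $L^p$ type, a Lipschitz condition at the terminal time, and a modulus of continuity of $G$ in the path which does not depend on the derivatives. Later work reached the uniform norm. For Bellman equations this was done in \cite{Zhou,CGRR} with test functions of Crandall--Lions type, and in \cite{Keller} with tangency in mean. Tang and Zhou \cite{TZ} extended the first approach to general nonlinearities.

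In all these results the functions compared are at least semicontinuous in the path. This excludes most functionals of stochastic analysis. For instance, when the volatility is uncertain, the quadratic variation has no semicontinuous version, because Brownian motions with different positive variances all have full support.

Here we compare sub- and supersolutions which are merely Borel. The only regularity we keep concerns time: it suffices that $s\mapsto u(s,\omega)$ and $s\mapsto-v(s,\omega)$ be upper semicontinuous from the left, for each fixed path. Let $\cP_K$ be the family of laws used to define tangency, made of the semimartingales with characteristics in a compact convex set $K$. Let $K_0\subset K$ contain the slopes of $G$. For a bounded subsolution $u$ and a bounded supersolution $v$, our main result (Theorem~\ref{main}) gives
\begin{equation}\label{introest}
u(0)-v(0)\ \le\ \sup_{P\in\cP_{K_0}}\ \limsup_{\substack{Q,Q'\in\cP_K\\ Q,Q'\to P}}\Big(\E^Q[u(T,\cdot)]-\E^{Q'}[v(T,\cdot)]\Big),
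\end{equation}
and the same estimate at every other point. No assumption is made on the terminal values. For continuous $G$, the estimate holds as soon as comparison holds for semicontinuous functions, a condition which is also necessary. It therefore holds under the usual structure condition in the uniform norm (Proposition~\ref{structure}). This covers the equations of \cite[Theorem 6.9]{RR} and Isaacs equations with bounded Lipschitz coefficients.

By \eqref{introest}, comparison holds whenever a continuous function separates the terminal values. More generally, the equation has a unique solution for every bounded Borel datum $\xi$ such that $P\mapsto\E^P[\xi]$ is continuous on $\cP_K$ (Theorem~\ref{wellposed}). This class contains the bounded quasi-continuous functions of \cite{DHP}. The estimate also extends to some discontinuous $G$, for example to volatilities which depend on the realized variance (Proposition~\ref{discG}).

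One would like to deduce $u\le v$ from $u(T,\cdot)\le v(T,\cdot)$ alone. Theorem~\ref{dichotomy} decides when this is possible. It is so if the laws in $\cP_K$ differ only by Girsanov transformations. For every other $K$, including that of \cite{RR}, and for every admissible $G$, some Borel datum has a continuum of solutions, two of which give equality in \eqref{introest}. We do not characterize, for a given $G$, all the individual data for which uniqueness holds.

The proof of \eqref{introest} has three ingredients. First, the compactness argument which produces points of tangency in \cite{RR} is replaced by an exhaustion argument of Brezis--Browder type. That principle was applied to Bellman equations in \cite{Keller}. Conditions from the left are classical in optimal stopping \cite{KQ}, and one appears in \cite{Peng} for a different notion of solution on c\`adl\`ag paths. Second, before taking semicontinuous envelopes, we subtract from $u$ a nonlinear conditional expectation which makes its terminal value continuous. Third, the best such correction is identified by the Hahn--Banach theorem.

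Sections~\ref{s:not} and~\ref{s:def} fix the notations and the definition of solution. Stability is proved in Section~\ref{s:stab} and is used for Perron's method in Section~\ref{s:perron}. Section~\ref{s:comp} contains the comparison result, and Section~\ref{s:disc} its consequences and its sharpness. Two proofs are deferred to the Appendix.

\section{Notations}\label{s:not}

\paragraph{Canonical space.}
Let $\Omega=\{\omega\in C([0,T],\R^m):\omega_0=0\}$, with the uniform norm $|\cdot|_\infty$. Let $\Theta$ be $[0,T]\times\Omega$ with $(t,\omega)$ identified with $(t,\omega_{t\wedge\cdot})$. It is a Polish space for
\[
d_\infty\big((t,\omega),(t',\omega')\big)=|t-t'|+|\omega_{t\wedge\cdot}-\omega'_{t'\wedge\cdot}|_\infty,
\]
and all topological notions on $\Theta$ refer to $d_\infty$. Generic points are written $\theta=(t,\omega)$ and $\eta=(s,x)$. We put $|\eta|=d_\infty(\eta,0)$ and $D_\delta=\{|\eta|\le\delta\}$. For $0<\delta\le T$, the exit time $\ch_\delta(x)=\inf\{s:|(s,x)|\ge\delta\}$ is positive and continuous on $\Omega$. The H\"older seminorm of order $1/4$ is denoted by $\chi$. Upper and lower semicontinuous envelopes are denoted by $u^*$ and $u_*$.

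\paragraph{Shifted functions.}
Set $(\omega\otimes_tx)_r=\omega_{r\wedge t}+x_{(r-t)^+}$ and
\[
\theta\otimes\eta=\big((t+s)\wedge T,\ \omega\otimes_tx\big),\qquad u^\theta(\eta)=u(\theta\otimes\eta),\qquad u_T=u(T,\cdot).
\]
The operation $\otimes$ is continuous and associative.

\paragraph{Probability space.}
Fix a nonempty compact convex set $K\subset\R^m\times\Sy^m_+$, where $\Sy^m_+$ is the cone of nonnegative elements in the space $\Sy^m$ of symmetric matrices. For $z=(\beta,\gamma)\in\R^m\times\Sy^m$, let
\[
H_K(z)=\max_{(b,a)\in K}\big(b\cdot\beta+\tfrac12\operatorname{tr}(a\gamma)\big).
\]
A \emph{$K$-semimartingale} is a process $B=\int_0^\cdot b_s\,ds+M$ on some filtered probability space, where $M$ is a continuous martingale, $M_0=0$, $\langle M\rangle=\int_0^\cdot a_s\,ds$, and $(b,a)$ takes values in $K$. Let $\cP_K$ be the set of laws of these processes, and $\cP_K(\theta)$ the set of laws of $\omega\otimes_tB$. A \emph{rule} is the law on $\Theta$ of a pair $(\tau,B)$, where $\tau\le T$ is a stopping time of the underlying filtration. The set of rules is $\cR_K$. We use two standard facts.
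\begin{enumerate}[({P}1)]
\item The sets $\cR_K$, $\cP_K$ and $\cP_K(\theta)$ are convex and weakly compact, and $\sup_{P\in\cP_K}\E^P[\chi]<\infty$.
\item If the law of $\eta$, and the conditional law of $\eta'$ given $\eta$, are rules, then so is the law of $\eta\otimes\eta'$.
\end{enumerate}
For $K_L=\{|b|\le L,\ |a|\le L\}$, the rules are the projections on $\Theta$ of the family $\cP_L$ of \cite{RR}. Compactness and (P2) then come from \cite[Proposition 4.1 and Lemma A.4]{RR}. They pass to any $K\subset K_L$, because the constraint $\int_s^t(b_r,a_r)\,dr\in(t-s)K$ is closed and is preserved by pasting. The bound on $\chi$ is Kolmogorov's criterion.

\paragraph{Supermedian functions.}
A universally measurable function $W$ on $\Theta$, bounded from above or from below, is \emph{supermedian} if $\E^P[W^\theta]\le W(\theta)$ for every $\theta$ and every rule $P$. For Borel functions $f$ on $\Theta$, bounded from above, and $\xi$ on $\Omega$, bounded from below, set
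\[
\cS f(\theta)=\sup_{P\in\cR_K}\E^P[f^\theta],\qquad \cE_K[\xi](\theta)=\sup_{P\in\cP_K(\theta)}\E^P[\xi].
\]
These functions are universally measurable, and the suprema admit universally measurable $\e$-optimal selectors \cite[Propositions 7.47 and 7.50]{BS}. By (P2), both functions are therefore supermedian. Moreover $\cE_K[\xi]$ is l.s.c.\ if $\xi$ is l.s.c., by Fatou's lemma, and it is continuous if $\xi\in C_b(\Omega)$, by (P1).

A \emph{chain} is a random sequence $\eta_0=0$, $\eta_{n+1}=\eta_n\otimes\eta_n'$, where the law of $\eta'_n$ given the past is $\nu_n(\eta_n)$, for some Borel maps $\nu_n\colon\Theta\to\cR_K$. The next lemma is proved in the Appendix.

\begin{lemma}\label{chain}
A chain converges a.s.\ to a point $\eta_\infty$ whose law is a rule. If $W$ is supermedian, then $\E[W^\theta(\eta_\infty)]\le\E[W^\theta(\eta_n)]\le W(\theta)$ for all $\theta$ and $n$.
\end{lemma}

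\section{Definition of Borel $\cP_K$-viscosity solution}\label{s:def}

In this section and the next, $G\colon\Theta\times\R\times\R^m\times\Sy^m\to[-\infty,\infty]$ is arbitrary, and the equation is
\begin{equation}\label{PPDE}
-\partial_tu-G(\theta,u,\partial_\omega u,\partial^2_{\omega\omega}u)=0.
\end{equation}
For $\alpha\in\R$, $z=(\beta,\gamma)$ and $\eta=(s,x)$, put
\[
\f^{\alpha,z}(\eta)=\alpha s+\beta\cdot x_s+\tfrac12\gamma x_s\cdot x_s,\qquad z_\eta=(\beta+\gamma x_s,\gamma).
\]
If the times of $\eta$ and $\eta'$ add up to at most $T$, then
\begin{equation}\label{cocycle}
\f^{\alpha,z}(\eta\otimes\eta')=\f^{\alpha,z}(\eta)+\f^{\alpha,z_\eta}(\eta').
\end{equation}
Let $u$ be universally measurable and locally bounded from above. As in \cite{RR}, we write $(\alpha,z)\in\uJ u(\theta)$ if, for some $\delta\in(0,T-t]$,
\begin{equation}\label{jet}
\E^P[u^\theta-\f^{\alpha,z}]\le u(\theta)\quad\text{for every rule $P$ carried by $D_\delta$.}
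\end{equation}
The set $\uJ u(\theta)$ is empty if $t=T$ or $u(\theta)=-\infty$. We put $\oJ v(\theta)=-\uJ(-v)(\theta)$.

To accommodate functions which are meaningful only outside a null set, we call a universally measurable set $\Gamma\subset\Theta$ \emph{invariant} if $P\{\eta:\theta\otimes\eta\in\Gamma\}=1$ for all $\theta\in\Gamma$ and all rules $P$. If no set is mentioned, then $\Gamma=\Theta$.

\begin{definition}\label{def}
Let $\Gamma$ be invariant. A Borel function $u\colon\Theta\to[-\infty,\infty)$, bounded from above, is a \emph{subsolution} of \eqref{PPDE} on $\Gamma$ if, for every $\theta\in\Gamma$,
\begin{gather}
\alpha+G(\theta,u(\theta),z)\ge0\quad\text{for all }(\alpha,z)\in\uJ u(\theta),\label{sub}\\
\limsup_{n\to\infty}\E[u^\theta(\eta_n)]\le\E[u^\theta(\eta_\infty)]\quad\text{for every chain.}\label{left}
\end{gather}
A function $v$ is a \emph{supersolution} if $-v$ is a subsolution for the nonlinearity $-G(\theta,-r,-z)$. A \emph{solution} is a function which is both.
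\end{definition}

\begin{remark}\label{remdef}
By Fatou's lemma, \eqref{left} holds if $\limsup_{s\uparrow t}u(s,\omega)\le u(t,\omega)$ for all $t>0$ and $\omega\in\Omega$. In particular it holds if $u$ is u.s.c., so for bounded semicontinuous functions and $K=K_L$ we recover the definition of \cite{RR}. Condition \eqref{left} cannot be dropped. For $G=H_K$, the function $\mathbf 1_{\{t<T\}}$ satisfies \eqref{sub} and vanishes at $T$, yet it exceeds the solution $0$.
\end{remark}

\begin{lemma}\label{calculus}
\begin{enumerate}[(i)]
\item If $u\le\tilde u$ on some $\theta\otimes D_\delta$ with equality at $\theta$, then $\uJ\tilde u(\theta)\subset\uJ u(\theta)$. If $W$ is supermedian and bounded from below, then $\uJ(u-W)(\theta)\subset\uJ u(\theta)$.
\item Suppose that $Y^\theta(s,x)=\phi(s,x_s)$ near $0$, with $\phi\in C^{1,2}$. Let $\alpha'=\partial_s\phi(0)$ and $z'=(D\phi,D^2\phi)(0)$. If $(\alpha,z)\in\uJ(u-Y)(\theta)$, then $(\alpha+\alpha'+\e,z+z')\in\uJ u(\theta)$ for all $\e>0$.
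\item If $(\alpha,z)\in\uJ\f^{\alpha',z'}(0)$, then $\alpha\ge\alpha'+H_K(z'-z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is read off \eqref{jet}. For (ii), take $\delta$ so small that the drift of $\phi(s,B_s)-\f^{\alpha',z'}(s,B)$, given by It\^o's formula, is at most $\e$ while $(s,B)\in D_\delta$. For (iii), apply \eqref{jet} to a semimartingale with constant characteristics stopped at $h\wedge\ch_\delta$, divide by $h$, and let $h\downarrow0$.
\end{proof}

\section{Stability}\label{s:stab}

Without semicontinuity, the stopping problem in \eqref{jet} need not have an optimal rule. However, it has nearly optimal rules which stop only at points of exact tangency.

\begin{lemma}\label{contact}
Let $u$ be Borel and bounded from above. Suppose that $u(\theta)>-\infty$ and that \eqref{left} holds at $\theta$. Given $(\alpha,z)$ and $\delta,\e>0$, there is a rule $P$ carried by $D=D_\delta\cap\{s\le T-t\}$ such that
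\[
\E^P[u^\theta-\f^{\alpha,z}]\ge u(\theta)-\e,
\]
and such that $P$-a.e.\ $\eta=(s,x)$ satisfies
\begin{equation}\label{alternative}
|\eta|=\delta,\qquad\text{or}\qquad s=T-t,\qquad\text{or}\qquad(\alpha,z_\eta)\in\uJ u(\theta\otimes\eta).
\end{equation}
\end{lemma}

\begin{proof}
Let $f=u^\theta-\f^{\alpha,z}$ on $D$ and $f=-\infty$ elsewhere. Stopping at once shows that $\cS f\ge f$. We build a chain recursively. For $\nu_n$ we take a Borel map which agrees, a.s.\ for the law of $\eta_n$, with an $\e2^{-n-1}$-optimal selector for $\cS f$. Then
\begin{equation}\label{greedy}
\E[f(\eta_{n+1})]\ge\E[\cS f(\eta_n)]-\e2^{-n-1}\ge\E[f(\eta_n)]-\e2^{-n-1}.
\end{equation}
Hence $\E[f(\eta_n)]\ge u(\theta)-\e$ for all $n$. In particular the chain stays in the closed set $D$, and so does its limit. On $D$ the function $\f^{\alpha,z}$ is bounded and continuous, so \eqref{left} gives
\[
u(\theta)-\e\le\limsup_n\E[f(\eta_n)]\le\E[f(\eta_\infty)].
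\]
On the other hand, by Lemma~\ref{chain} and \eqref{greedy},
\[
\E[\cS f(\eta_\infty)]\le\E[\cS f(\eta_n)]\le\E[f(\eta_{n+1})]+\e2^{-n-1}.
\]
Letting $n\to\infty$, we obtain $\cS f(\eta_\infty)=f(\eta_\infty)>-\infty$ a.s. Let $P$ be the law of $\eta_\infty$. If $\cS f(\eta)=f(\eta)>-\infty$, $|\eta|<\delta$ and $s<T-t$, then $\eta\otimes D_{\delta'}\subset D$ for small $\delta'$, and \eqref{cocycle} yields the third case of \eqref{alternative}.
\end{proof}

The next statement extends \cite[Proposition 4.4]{RR}, for the metric $d_\infty$, and the proof of part (i) follows the same scheme. The correctors $W_n$ will be essential in Section~\ref{s:comp}.

\begin{proposition}\label{jets}
For each $n$, let $u_n$ be Borel, bounded from above, and satisfy \eqref{left} on an invariant set $\Gamma_n$. Let $W_n$ be bounded and supermedian. Put $w_n=u_n-W_n$ on $\Gamma_n$ and $w_n=-\infty$ elsewhere. Assume that the $w_n$ are uniformly bounded from above, and let
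\[
w(\theta)=\limsup_{n\to\infty,\ \theta'\to\theta}w_n(\theta').
\]
\begin{enumerate}[(i)]
\item If $(\alpha,\beta,\gamma)\in\uJ w(\theta)$, then along a subsequence there are points $\hat\theta_n\in\Gamma_n$ and jets $(\alpha_n,\beta_n,\gamma)\in\uJ u_n(\hat\theta_n)$ such that $(\hat\theta_n,w_n(\hat\theta_n),\alpha_n,\beta_n)\to(\theta,w(\theta),\alpha,\beta)$.
\item Suppose that there are $c>0$ and a neighbourhood $O$ of $(T,\omega)$ such that $(-c,0)\notin\uJ u_n(\theta')$ for all $n$ and all $\theta'\in O\cap\Gamma_n$. Then $w(T,\omega)=\limsup_{n\to\infty,\,\omega'\to\omega}w_n(T,\omega')$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $z=(\beta,\gamma)$ and $\e>0$, and let $\delta<T-t$ be as in \eqref{jet}. Along a subsequence, choose $\theta_n\in\Gamma_n$ with $\theta_n\to\theta$ and $w_n(\theta_n)\to w(\theta)$. Apply Lemma~\ref{contact} to $u_n$ at $\theta_n$, with $\f=\f^{\alpha+\e,z}$ and error $1/n$, and call the resulting rule $P_n$. Since $W_n$ is supermedian and $\Gamma_n$ is invariant,
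\[
w_n(\theta_n)-\tfrac1n\le\E^{P_n}[w_n^{\theta_n}-\f].
\]
By (P1) and Skorokhod's theorem, we may assume that there are random points $\eta_n$ with laws $P_n$ which converge a.s.\ to some $\eta=(s,x)$. The law of $\eta$ is a rule carried by $D_\delta$. Let $Z=\limsup_nw_n(\theta_n\otimes\eta_n)$, so that $Z\le w^\theta(\eta)$. By Fatou's lemma and \eqref{jet},
\[
w(\theta)\le\E[Z-\f(\eta)]\le\E[(w^\theta-\f)(\eta)]\le w(\theta)-\e\E[s].
\]
Thus $\eta=0$ and $Z=w(\theta)$ a.s. Fix an outcome for which this holds, $\eta_n\to0$, and \eqref{alternative} holds for every $n$. Along a subsequence, the points $\hat\theta_n=\theta_n\otimes\eta_n$ lie in $\Gamma_n$ and satisfy
\[
\hat\theta_n\to\theta,\qquad w_n(\hat\theta_n)\to w(\theta),\qquad(\alpha+\e,z_{\eta_n})\in\uJ u_n(\hat\theta_n).
\]
A diagonal argument in $\e$ concludes.

(ii) Only the inequality $\le$ needs proof, and we may assume $w(T,\omega)>-\infty$. Choose $\theta_n=(t_n,\omega_n)\to(T,\omega)$ as above, and $\delta$ such that $\theta_n\otimes D_\delta\subset O$ for large $n$. Lemma~\ref{contact} with $(\alpha,z)=(-c,0)$ gives rules $P_n$ such that
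\[
w_n(\theta_n)-\tfrac1n\le\E^{P_n}[w_n^{\theta_n}]+c(T-t_n).
\]
They stop by time $T-t_n$, so they converge to the Dirac mass at $0$. The third case of \eqref{alternative} is excluded, hence $P_n(s=T-t_n)\to1$. The claim follows because the $w_n$ are uniformly bounded from above.
\end{proof}

Taking $W_n=0$, we obtain the stability of Borel subsolutions and of their terminal values.

\begin{theorem}\label{stability}
Let $u_n$ be subsolutions for nonlinearities $G_n$, uniformly bounded from above. Then $u(\theta)=\limsup_{n\to\infty,\,\theta'\to\theta}u_n(\theta')$ is an u.s.c.\ subsolution for
\[
G(\theta,r,\beta,\gamma)=\limsup_{n\to\infty,\ (\theta',r',\beta')\to(\theta,r,\beta)}G_n(\theta',r',\beta',\gamma).
\]
If the $G_n(\cdot,\cdot,0,0)$ are uniformly bounded from above, then $u_T(\omega)=\limsup_{n\to\infty,\,\omega'\to\omega}u_n(T,\omega')$.
\end{theorem}

\section{Existence for continuous data: Perron's method}\label{s:perron}

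From now on $G=G(\theta,z)$ does not depend on $u$, as in the comparison result of \cite{RR}.

\begin{assumption}\label{ass}
\begin{enumerate}[(i)]
\item $G$ is real-valued and continuous.
\item For some nonempty compact convex $K_0\subset K$, we have $G(\theta,z+z')-G(\theta,z)\le H_{K_0}(z')$ for all $\theta,z,z'$.
\item If $u$ is an u.s.c.\ subsolution, $v$ is a l.s.c.\ supersolution and $u_T\le v_T$, then $u\le v$.
\end{enumerate}
\end{assumption}

Condition (ii) expresses ellipticity and Lipschitz continuity in $z$. It remains true if $K_0$ is replaced by $K$. For (iii) we have the following criterion. It is proved in the Appendix by a variant of the doubling argument of \cite{Zhou,TZ}.

\begin{proposition}\label{structure}
Let $G$ be continuous. Suppose that for every compact set $\mathcal K\subset\Theta$ there is a modulus of continuity $\rho$ such that
\begin{equation}\label{CIL}
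G(t,\omega,\beta,\gamma)-G(t,\omega',\beta,\gamma')\le\rho\big(\lambda d^2+(1+|\beta|)d\big),\qquad d=|(\omega-\omega')_{t\wedge\cdot}|_\infty,
\end{equation}
whenever $(t,\omega),(t,\omega')\in\mathcal K$, $\beta\in\R^m$, $\lambda>0$ and
\begin{equation}\label{matrix}
-\lambda\begin{pmatrix}I&0\\0&I\end{pmatrix}\le\begin{pmatrix}\gamma&0\\0&-\gamma'\end{pmatrix}\le\lambda\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
\end{equation}
Then Assumption~\ref{ass}(iii) holds.
\end{proposition}

\begin{remark}\label{examples}
The nonlinearities of \cite[Theorem 6.9]{RR} satisfy \eqref{CIL}, because \eqref{matrix} implies $\gamma\le\gamma'$ and the metric used there is bounded by a multiple of $d$ at equal times. They satisfy (ii) with $K_0=K_{L'}$ for large $L'$. The inclusion $K_0\subset K$ is no restriction, since enlarging $K$ preserves semicontinuous sub- and supersolutions.

By the computation of \cite[Example 3.6]{CIL}, condition \eqref{CIL} also holds for
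\begin{equation}\label{isaacs}
G(\theta,\beta,\gamma)=\inf_i\sup_j\Big\{\tfrac12\operatorname{tr}\big(\sigma_{ij}\sigma_{ij}^\top(\theta)\gamma\big)+b_{ij}(\theta)\cdot\beta+f_{ij}(\theta)\Big\},
\end{equation}
if the coefficients are uniformly bounded and equicontinuous, and $b_{ij},\sigma_{ij}$ are uniformly Lipschitz in $\omega$ for $|\cdot|_\infty$. Here $K_0$ is the closed convex hull of the values of $(b_{ij},\sigma_{ij}\sigma_{ij}^\top)$.
\end{remark}

The solutions given by the next theorem are the starting point of Section~\ref{s:disc}. Step~2 of the proof adapts the construction in \cite[Theorem 5.3]{RR}.

\begin{theorem}\label{perron}
Let Assumption~\ref{ass} hold, and let $C_0=\sup|G(\cdot,0)|$ be finite. For every $\zeta\in C_b(\Omega)$ there is a continuous solution $U$ such that
\begin{equation}\label{barriers}
-\cE_K[-\zeta]-C_0(T-t)\le U\le\cE_K[\zeta]+C_0(T-t).
\end{equation}
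In particular $U_T=\zeta$.
\end{theorem}

\begin{proof}
By Lemma~\ref{calculus}(iii) and Assumption~\ref{ass}(ii),
\begin{equation}\label{consistent}
(\alpha,z)\in\uJ\f^{\alpha',z'}(0)\quad\Longrightarrow\quad\alpha+G(\cdot,z)\ge\alpha'+G(\cdot,z').
\end{equation}

\step1 By \eqref{consistent} and Lemma~\ref{calculus}(i), the lower bound in \eqref{barriers} is a continuous subsolution. Symmetrically, the upper bound is a continuous supersolution. Let $\mathcal D$ be the set of u.s.c.\ subsolutions $u$ with $u_T\le\zeta$, and let $U=(\sup\mathcal D)^*$. Assumption~\ref{ass}(iii) gives \eqref{barriers}.

Given $\theta$, choose $u_n\in\mathcal D$ and $\theta_n\to\theta$ with $u_n(\theta_n)\to U(\theta)$. The subsolution provided by Theorem~\ref{stability} lies below $U$ and agrees with it at $\theta$. By Lemma~\ref{calculus}(i), $U$ is a subsolution.

\step2 Suppose that $(\alpha,z)\in\oJ U_*(\theta_0)$ and $\alpha-\e+G(\theta_0,z)>0$, with $\e>0$. Let $\f=\f^{\alpha-\e,z}$. Choose $\delta$ as in the definition of this jet, and so small that, for all $\theta$ near $\theta_0$,
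\begin{equation}\label{strict}
t+\delta<T,\qquad\alpha-\e+G(\theta\otimes\eta,z_\eta)>0\quad\text{for }\eta\in D_\delta.
\end{equation}
Fix such a $\theta$, and let
\[
g(x)=(U^\theta-\f)(\ch_\delta(x),x),\qquad\psi=\f-\cE_K[-g].
\]
Then $\psi$ is u.s.c., and $\psi=U^\theta$ on $\{|\eta|=\delta\}$. Define $U'(\theta\otimes\eta)=\max(U^\theta,\psi)(\eta)$ for $\eta\in D_\delta$, and $U'=U$ outside the closed set $\theta\otimes D_\delta$. This function is u.s.c., and $U'_T=\zeta$.

Where $U'=U$, the subsolution inequality follows from Lemma~\ref{calculus}(i). Any other point has the form $\theta\otimes\eta$ with $|\eta|<\delta$. There, Lemma~\ref{calculus}(i) and \eqref{cocycle} give
\[
\uJ U'(\theta\otimes\eta)\subset\uJ\psi(\eta)\subset\uJ\f^{\alpha-\e,z_\eta}(0),
\]
and the inequality follows from \eqref{consistent} and \eqref{strict}. Hence $U'\in\mathcal D$, and
\[
U(\theta)\ge\psi(0)=\inf_{P\in\cP_K}\E^P\big[(U^\theta-\f)(\ch_\delta,\cdot)\big].
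\]
Let $\theta\to\theta_0$ in such a way that $U(\theta)\to U_*(\theta_0)$. By (P1), Skorokhod's theorem and Fatou's lemma, a limit $P$ of near minimizers satisfies
\[
U_*(\theta_0)\ge\E^P\big[(U_*^{\theta_0}-\f)(\ch_\delta,\cdot)\big]\ge U_*(\theta_0)+\e\E^P[\ch_\delta],
\]
which is absurd. So $U_*$ is a supersolution. Its terminal value is $\zeta$ by \eqref{barriers}, and Assumption~\ref{ass}(iii) gives $U=U_*$.
\end{proof}

\section{Comparison result for Borel solutions}\label{s:comp}

For bounded Borel functions $\xi,\xi'$ on $\Omega$, define
\begin{equation}\label{Delta}
\Delta_\theta(\xi,\xi')=\sup_{P\in\cP_{K_0}(\theta)}\ \limsup_{\substack{Q,Q'\in\cP_K(\theta)\\Q,Q'\to P}}\big(\E^Q[\xi]-\E^{Q'}[\xi']\big).
\end{equation}
The convergence is weak convergence, and $Q$ or $Q'$ may equal $P$. We shall bound $u-v$ by this quantity. It would not suffice to compare $u^*$ with $v_*$, because the envelopes of a datum such as the quadratic variation retain no information about it. We therefore correct $u$ and $v$ first.

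Let $\cC$ be the vector space of functions $g(\omega_{t_1},\dots,\omega_{t_N})$, where $0=t_0<\dots<t_N=T$ and $g$ is bounded and Lipschitz.

\begin{lemma}\label{smooth}
Let Assumption~\ref{ass}(ii) hold, and let $g\in\cC$ and $\e>0$. There is a l.s.c.\ function $Y$ with $Y_T=g$ and $\cE_{K_0}[g]\le Y\le\cE_{K_0}[g]+\e$, such that $u-Y$ is a subsolution for every u.s.c.\ subsolution $u$.
\end{lemma}

\begin{proof}
For $0\le i<N$, $t\in[-1,t_{i+1}]$, $\mathbf y\in(\R^m)^i$ and $y\in\R^m$, let
\[
V_i(t,\mathbf y,y)=\sup_B\E\big[g(\mathbf y,y+B_{t_{i+1}-t},\dots,y+B_{t_N-t})\big],
\]
where $B$ ranges over the $K_0$-semimartingales on $[0,T+1]$. The function $V_i$ is bounded and uniformly continuous. For $t\in[t_i,t_{i+1}]$ we have $\cE_{K_0}[g](t,\omega)=V_i(t,\omega_{t_1},\dots,\omega_{t_i},\omega_t)$. The supermedian property, on the longer horizon, gives
\[
\E[V_i(t+h,\mathbf y,y+B_h)]\le V_i(t,\mathbf y,y),\qquad0\le h\le t_{i+1}-t,
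\]
for every $B$ with constant characteristics in $K_0$.

This inequality is preserved by convolution in $(t,y)$. Let $\e'=\e/(2N+1)$. Using a mollifier which involves only earlier times, we obtain continuous functions $\tilde V_i$, smooth in $(t,y)$, with
\[
|\tilde V_i-V_i|\le\e',\qquad\partial_t\tilde V_i+H_{K_0}(D_y\tilde V_i,D_y^2\tilde V_i)\le0\qquad\text{for }0\le t<t_{i+1}.
\]
Set $Y_T=g$ and
\[
Y(t,\omega)=\tilde V_i(t,\omega_{t_1},\dots,\omega_{t_i},\omega_t)+2(N-i)\e',\qquad t\in[t_i,t_{i+1}).
\]
The required bounds hold. The jumps at the times $t_i$ are downward, so $Y$ is l.s.c. Finally, let $(\alpha,z)\in\uJ(u-Y)(\theta)$, and let $(\alpha',z')$ be the derivatives of $\tilde V_i$ at $\theta$. By Lemma~\ref{calculus}(ii),
\[
0\le\alpha+\alpha'+G(\theta,z+z')\le\alpha+G(\theta,z)+\alpha'+H_{K_0}(z')\le\alpha+G(\theta,z).\qedhere
\]
\end{proof}

\begin{proposition}\label{three}
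Let Assumption~\ref{ass} hold. Let $u$ be a subsolution and $v$ a supersolution on an invariant set $\Gamma$. Let $\xi,\xi'$ be bounded Borel functions with $u_T\le\xi$ and $\xi'\le v_T$. Then, for all $\zeta,\zeta'\in\cC$,
\begin{equation}\label{threeterm}
u-v\le\cE_K[\xi-\zeta]+\cE_{K_0}[\zeta-\zeta']+\cE_K[\zeta'-\xi']\qquad\text{on }\Gamma.
\end{equation}
\end{proposition}

\begin{proof}
The function $W=\cE_K[\xi-\zeta]$ is bounded and supermedian, and $(u-W)_T\le\zeta$. Let $\bar u$ be the u.s.c.\ envelope of the function equal to $u-W$ on $\Gamma$ and to $-\infty$ elsewhere. We apply Proposition~\ref{jets} to a constant sequence. Part (i) and the continuity of $G$ show that $\bar u$ is a subsolution on all of $\Theta$. Near any point $(T,\omega)$ we have $G(\cdot,0)<c$ for some $c>0$. So part (ii) applies by \eqref{sub}, and gives $\bar u_T\le\zeta$.

Symmetrically, there is a l.s.c.\ supersolution $\underline v$ on $\Theta$ such that $\underline v_T\ge\zeta'$ and $\underline v\le v+\cE_K[\zeta'-\xi']$ on $\Gamma$. Let $Y$ be given by Lemma~\ref{smooth} for $g=\zeta-\zeta'$. Then $\bar u-Y$ is an u.s.c.\ subsolution whose terminal value is at most $\zeta'$. By Assumption~\ref{ass}(iii),
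\[
\bar u-\underline v\le Y\le\cE_{K_0}[\zeta-\zeta']+\e.
\]
Letting $\e\downarrow0$ proves \eqref{threeterm}.
\end{proof}

\begin{lemma}\label{duality}
For every $\theta$ and all bounded Borel $\xi,\xi'$,
\[
\Delta_\theta(\xi,\xi')=\inf_{\zeta,\zeta'\in\cC}\big(\cE_K[\xi-\zeta]+\cE_{K_0}[\zeta-\zeta']+\cE_K[\zeta'-\xi']\big)(\theta).
\]
\end{lemma}

\begin{proof}
The inequality $\le$ holds because $\zeta$ and $\zeta'$ are bounded and continuous.

For the converse, let $\mathcal M$ be the space of finite signed measures on $\Omega$, with the topology $\sigma(\mathcal M,\cC)$. Since $\cC$ separates measures, this topology agrees with the weak topology on the compact set $\cP_K(\theta)$. The set
\[
\mathcal Z=\big\{(Q-P,\ P-Q',\ y):\ Q,Q'\in\cP_K(\theta),\ P\in\cP_{K_0}(\theta),\ y\le\E^Q[\xi]-\E^{Q'}[\xi']\big\}
\]
is convex in $\mathcal M\times\mathcal M\times\R$. Let $c>\Delta_\theta(\xi,\xi')$. Then $(0,0,c)$ is not in the closure of $\mathcal Z$. Indeed, along a net converging to that point, we could assume by compactness that $P$ converges. Then $Q$ and $Q'$ would have the same limit, contradicting \eqref{Delta}.

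By the Hahn--Banach theorem, there are $\zeta,\zeta'\in\cC$ and $\lambda\in\R$ such that
\[
\sup_{\mathcal Z}\Big\{\lambda y-\int\zeta\,d(Q-P)-\int\zeta'\,d(P-Q')\Big\}<\lambda c.
\]
Letting $y\to-\infty$ shows that $\lambda\ge0$, and taking $Q=Q'=P$ shows that $\lambda\ne0$. We may thus assume $\lambda=1$. The left-hand side is then
\[
\sup_{Q,P,Q'}\big(\E^Q[\xi-\zeta]+\E^P[\zeta-\zeta']+\E^{Q'}[\zeta'-\xi']\big),
\]
which is the sum in the statement.
\end{proof}

Proposition~\ref{three} and Lemma~\ref{duality} together prove our main result.

\begin{theorem}\label{main}
Let Assumption~\ref{ass} hold. Let $u$ be a subsolution and $v$ a supersolution on an invariant set $\Gamma$, in the sense of Definition~\ref{def}. If $\xi,\xi'$ are bounded Borel functions with $u_T\le\xi$ and $\xi'\le v_T$, then
\[
u(\theta)-v(\theta)\le\Delta_\theta(\xi,\xi')\qquad\text{for every }\theta\in\Gamma.
\]
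\end{theorem}

\begin{corollary}\label{envelopes}
Let $G,u,v,\Gamma$ be as in Theorem~\ref{main}, and let $\theta\in\Gamma$. If $(u_T)^*\le(v_T)_*$ $P$-a.s.\ for every $P\in\cP_{K_0}(\theta)$, then $u(\theta)\le v(\theta)$.
\end{corollary}

\begin{proof}
Choose $C>0$ with $u\le C$ and $v\ge-C$. Take $\xi=(u_T)^*\vee(-C)$ and $\xi'=(v_T)_*\wedge C$. The portmanteau theorem gives $\Delta_\theta(\xi,\xi')\le\cE_{K_0}[\xi-\xi'](\theta)\le0$.
\end{proof}

\begin{remark}
The corollary contains Assumption~\ref{ass}(iii), which is therefore necessary for Theorem~\ref{main}. By Remark~\ref{examples} it also contains \cite[Theorem 6.9]{RR}. Finally, it shows that the function $U$ of Theorem~\ref{perron} is the only Borel solution with terminal value $\zeta$. Thus, in that setting, a solution which is continuous at time $T$ is continuous everywhere.
\end{remark}

\section{Discontinuous data: well-posedness and non-uniqueness}\label{s:disc}

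We say that a bounded Borel function $\xi$ is \emph{continuous in law} if $P\mapsto\E^P[\xi]$ is continuous on $\cP_K$. This is the case if $\cE_K[|\xi-\zeta_n|](0)\to0$ for some $\zeta_n\in C_b(\Omega)$, and hence for bounded quasi-continuous functions \cite{DHP}. Examples are bounded Lipschitz functions of $\langle B\rangle_T$ and of the iterated integrals $\int_0^TB^i\,dB^j$, defined as limits of dyadic Riemann sums.

\begin{theorem}\label{wellposed}
Let Assumption~\ref{ass} hold, let $G(\cdot,0)$ be bounded, and let $\xi$ be continuous in law. There are an invariant set $\Gamma$, containing $0$ and $\{T\}\times\Omega$, and a solution $u$ on $\Gamma$ with $u_T=\xi$. Every solution on an invariant set $\Gamma'$ with terminal value $\xi$ coincides with $u$ on $\Gamma\cap\Gamma'$.
\end{theorem}

\begin{proof}
\step1 By Lemma~\ref{duality} with $K_0=K$, and by subadditivity, there are $\zeta_n\in\cC$ such that
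\[
Z_n=\cE_K[\xi-\zeta_n]+\cE_K[\zeta_n-\xi]
\]
satisfies $Z_n(0)\le2^{-n}$. The $Z_n$ are nonnegative and supermedian, and vanish at time $T$. So $\Gamma=\{\sum_nZ_n<\infty\}$ is invariant, and contains $0$ and $\{T\}\times\Omega$. For $\theta\in\Gamma$ we have $\Delta_\theta(\xi,\xi)\le\inf_nZ_n(\theta)=0$. Uniqueness now follows from Theorem~\ref{main}.

\step2 Let $u_n$ be the continuous solution with terminal value $\zeta_n$, and put
\[
\underline u_n=u_n-\cE_K[\zeta_n-\xi],\qquad\overline u_n=u_n+\cE_K[\xi-\zeta_n]=\underline u_n+Z_n.
\]
Theorem~\ref{main} gives $u_n-u_k\le\cE_K[\zeta_n-\zeta_k]$, hence $\underline u_n\le\overline u_k$ for all $n,k$. On $\Gamma$, both sequences therefore converge to one function $u$, and $\underline u_n\le u\le\overline u_n$. Clearly $u_T=\xi$, and \eqref{barriers} gives $|u|\le\sup|\xi|+C_0T$.

For a fixed $P_0\in\cP_K$, the Borel functions $u_n(\theta)+\E^{P_0}[(\xi-\zeta_n)(\omega\otimes_t\cdot)]$ lie between $\underline u_n$ and $\overline u_n$. A truncation of their upper limit extends $u$ to a bounded Borel function on $\Theta$.

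\step3 Let $\theta\in\Gamma$. Each $\underline u_n$ satisfies \eqref{left}, by Lemma~\ref{chain} and the continuity of $u_n$. The same lemma then gives, for every chain,
\[
\limsup_k\E[u^\theta(\eta_k)]\le\E[\underline u_n^\theta(\eta_\infty)]+Z_n(\theta)\le\E[u^\theta(\eta_\infty)]+Z_n(\theta).
\]
So $u$ satisfies \eqref{left}.

Suppose that $(\alpha,z)\in\uJ u(\theta)$ and $\alpha+\e+G(\theta,z)<0$, with $\e>0$. Choose $\delta<T-t$ as in \eqref{jet}, such that $\alpha+\e+G(\theta\otimes\eta,z_\eta)<0$ on $D_\delta$. Apply Lemma~\ref{contact} to $u_n$ and $\f^{\alpha+\e,z}$, with error $1/n$. Since $u_n$ is a subsolution, the resulting rule $P_n$ is carried by $\{|\eta|=\delta\}$. Since $u_n-\underline u_n$ is supermedian and $\underline u_n\le u$ on $\Gamma$,
\[
\underline u_n(\theta)-\tfrac1n\le\E^{P_n}[\underline u_n^\theta-\f^{\alpha+\e,z}]\le u(\theta)-\e\min_{P\in\cP_K}\E^P[\ch_\delta].
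\]
The minimum is positive, so this fails for large $n$. Hence $u$ is a subsolution on $\Gamma$. The supersolution property is proved in the same way with $\overline u_n$.
\end{proof}

We now ask whether a condition on $\xi$ is needed at all. Call $K$ \emph{semilinear} if $K\subset(b_0+\operatorname{Im}a_0)\times\{a_0\}$ for some $(b_0,a_0)\in K$. The sets $K_L$ are not semilinear.

We need a pathwise version of the diffusion coefficient. Let
\[
\hat a(t,\omega)=\lim_{n\to\infty}2^n\sum_{j=1}^{2^n}d_jd_j^\top,\qquad d_j=\omega_{t-(j-1)4^{-n}}-\omega_{t-j4^{-n}},
\]
if $t>0$ and the limit exists in the projection of $K$ on $\Sy^m$. Otherwise let $\hat a(t,\omega)=0$. Along a $K$-semimartingale, It\^o's formula shows that the $n$th term differs from $2^n\int_{t-2^{-n}}^ta_s\,ds$ by $O(2^{-n/2})$ in $L^2$. By the Borel--Cantelli lemma and Lebesgue's differentiation theorem, $\hat a(t,B)=a_t$ for a.e.\ $t$, almost surely.

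\begin{theorem}\label{dichotomy}
Let Assumption~\ref{ass} hold, and let $G(\cdot,0)$ be bounded.
\begin{enumerate}[(i)]
\item If $K$ is semilinear, then $u_T\le v_T$ implies $u\le v$, for every subsolution $u$ and every supersolution $v$.
\item If $K$ is not semilinear, there are a bounded Borel function $\xi$ and distinct solutions $u_c$, $c\in[0,1]$, on $\Theta$, all with terminal value $\xi$. They are continuous in time along every path, and
\[
u_1(\theta)-u_0(\theta)=\Delta_\theta(\xi,\xi)=T-t\qquad\text{for all }\theta\in\Theta.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $P_0\in\cP_K(\theta)$ correspond to the constant characteristics $(b_0,a_0)$. The drift of any $K$-semimartingale has the form $b_0+a_0\lambda$ with $\lambda$ uniformly bounded. By Girsanov's theorem and the Cauchy--Schwarz inequality,
\[
\E^P[|g|]\le C\,\E^{P_0}[g^2]^{1/2}\qquad\text{for all $P\in\cP_K(\theta)$ and all Borel $g$.}
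\]
Since $C_b(\Omega)$ is dense in $L^2(P_0)$, the map $P\mapsto\E^P[\xi]$ is continuous on $\cP_K(\theta)$ for every bounded Borel $\xi$. Thus $\Delta_\theta(\xi,\xi)=0$. Apply Theorem~\ref{main} with $\xi=\xi'=u_T\vee c$, where $c\in\R$ is a lower bound of $v$.

(ii) If $a$ is not constant on $K$, choose $e\in\R^m$ such that $\pi(b,a)=ae\cdot e$ is not constant on $K$, and put $\hat\pi=\hat ae\cdot e$. If $a\equiv a_0$ on $K$, there is $e\in\ker a_0$ such that $\pi(b,a)=b\cdot e$ is not constant on $K$. We then put $\hat\pi(t,\omega)=\limsup_nn\,e\cdot(\omega_t-\omega_{t-1/n})$. In both cases $\hat\pi(t,B)=\pi(b_t,a_t)$ for a.e.\ $t$, almost surely. Define
\[
A(t,\omega)=\int_0^t\mathbf 1_{\mathbb Q}\big(\hat\pi(s,\omega)\big)\,ds.
\]
This function is Borel, and Lipschitz in $t$. It satisfies $A(\theta\otimes\eta)=A(\theta)+A(\eta)$ when $t+s\le T$. Let $U$ be the continuous solution with $U_T=0$, and set
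\[
\xi=A_T,\qquad u_c=U+A+c(T-t).
\]

We claim that $\uJ u_c(\theta)\subset\uJ U(\theta)$. Let $(\alpha,z)$ and $\delta$ satisfy \eqref{jet} for $u_c$, and let $(\tau,B)$ define a rule carried by $D_\delta$. On an extension of the probability space, $B=\int b\,ds+\int a^{1/2}d\bar B$ for a Brownian motion $\bar B$. Since $\pi$ is linear and not constant on the convex set $K$, the set $\{\pi\in\mathbb Q\}$ is dense in $K$. So there are finitely valued Borel maps $j_n\colon K\to K\cap\{\pi\in\mathbb Q\}$ which converge uniformly to the identity.

Define $B^n$ by replacing $(b,a)$ with $j_n(b,a)$ in the formula for $B$, and let $\tau_n=\tau\wedge\ch_\delta(B^n)$. Then $(\tau_n,B^n)\to(\tau,B)$ in probability, and $A(\tau_n,B^n)=\tau_n$. By \eqref{jet},
\[
\E\big[(U^\theta-\f^{\alpha,z})(\tau_n,B^n)\big]+(1-c)\E[\tau_n]\le U(\theta).
\]
As $c\le1$ and $U$ is bounded and continuous, the claim follows in the limit.

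The set $\{\pi\notin\mathbb Q\}$ is dense in $K$ too. Using it instead, we have $A(\tau_n,B^n)=0$, and since $c\ge0$ we obtain $\oJ u_c(\theta)\subset\oJ U(\theta)$. By Remark~\ref{remdef}, each $u_c$ is therefore a solution. Theorem~\ref{main} gives $\Delta_\theta(\xi,\xi)\ge T-t$. The reverse inequality holds because $\xi$ takes values in $[A(\theta),A(\theta)+T-t]$ on the paths which extend $\theta$.
\end{proof}

Since no continuity is required of the solutions, Theorem~\ref{main} also reaches nonlinearities which are discontinuous in the path. Let $q_t(\omega)=\int_0^t\hat a(s,\omega)\,ds$. This is a version of the quadratic variation defined for all paths.

\begin{proposition}\label{discG}
Let $u$ be a subsolution and $v$ a supersolution on an invariant set $\Gamma$, for a nonlinearity $G'$. Let $\xi,\xi'$ be as in Theorem~\ref{main}, and let $\theta\in\Gamma$.
\begin{enumerate}[(i)]
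\item Suppose that $|G'-G|\le h$, where $G$ satisfies Assumption~\ref{ass} and $h\colon\Theta\to\R$ is bounded and l.s.c. Then
\[
u(\theta)-v(\theta)\le\Delta_\theta(\xi,\xi')+2\sup_{P\in\cP_K(\theta)}\E^P\Big[\int_t^Th(s,\cdot)\,ds\Big].
\]
\item Suppose that $G'(t,\omega,z)=F(t,\omega,q(\omega),z)$. Here $F$ has the form \eqref{isaacs}, its coefficients satisfy the conditions of Remark~\ref{examples} as functions of the path $(\omega,q)$, and $K_0\subset K$. Then $u(\theta)-v(\theta)\le\Delta_\theta(\xi,\xi')$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $J(t,\omega)=\int_0^th(s,\omega)\,ds$. Since $h$ is l.s.c., $(\alpha,z)\in\uJ(u+J)(\theta')$ implies $(\alpha-h(\theta')+\e,z)\in\uJ u(\theta')$ for all $\e>0$. Thus $u+J$ is a subsolution for $G$, and likewise $v-J$ is a supersolution. Apply Theorem~\ref{main} with the data $\xi+J_T$ and $\xi'-J_T$.

(ii) We work with paths in $\R^m\times\Sy^m$. Let
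\[
\hat K=\big\{\big((b,a),\operatorname{diag}(a,0)\big):(b,a)\in K\big\},
\]
and define $\hat K_0$ in the same way. The $\hat K$-semimartingales are exactly the pairs $(B,q(B))$ with $B$ a $K$-semimartingale. So $\hat\Gamma=\{(t,\omega,q(\omega)):(t,\omega)\in\Gamma\}$ is invariant, and chains project to chains. Put
\[
\hat F\big(t,\omega,q,(\beta,p),\hat\gamma\big)=F(t,\omega,q,\beta,\hat\gamma_{11}+2p),
\]
where $\hat\gamma_{11}$ is the block of $\hat\gamma$ acting on $\R^m$. This is of the form \eqref{isaacs}, with drifts $(b_{ij},\sigma_{ij}\sigma_{ij}^\top)$. It therefore satisfies Assumption~\ref{ass} with $\hat K_0\subset\hat K$.

Let $\hat u(t,\omega,q)=u(t,\omega)$, and let $(\alpha,(\beta,p),\hat\gamma)$ belong to $\uJ\hat u$ at a point of $\hat\Gamma$. By It\^o's formula, the drift of
\[
\f^{\alpha,(\beta,p),\hat\gamma}(s,B,q(B))-\f^{\alpha,\beta,\hat\gamma_{11}+2p}(s,B)
\]
is $O(\delta)$ while $(s,B)\in D_\delta$. Hence $(\alpha+\e,\beta,\hat\gamma_{11}+2p)$ belongs to $\uJ u$ at the corresponding point of $\Gamma$, for all $\e>0$. So $\hat u$ is a subsolution for $\hat F$ on $\hat\Gamma$, and $v$ lifts to a supersolution in the same way. Apply Theorem~\ref{main} to the lifted functions. Projection of laws is weakly continuous, so the resulting bound is at most $\Delta_\theta(\xi,\xi')$.
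\end{proof}

\appendix
\section{Appendix}

\begin{proof}[\textbf{Proof of Lemma~\ref{chain}}]
By (P2), the law of each $\eta_n$ is a rule. The stopped paths $\eta_n$ extend one another, so their H\"older seminorms are nondecreasing in $n$. By (P1) the limit of these seminorms is a.s.\ finite. Hence $\eta_n$ converges a.s., and the law of the limit is a rule because $\cR_K$ is closed.

Conditionally on $\eta_n$, the products $\eta_n'\otimes\dots\otimes\eta'_{n+k-1}$, $k\ge0$, form a chain. Therefore $\eta_\infty=\eta_n\otimes\eta''$, where the conditional law of $\eta''$ given $\eta_n$ is a rule. Both inequalities now follow from the definition of a supermedian function.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{structure}}]
Let $u\le C$ and $v\ge-C$ be as in Assumption~\ref{ass}(iii). Suppose that $u(\theta_0)>v(\theta_0)$, where $\theta_0=(t_0,\omega^0)$ and $\omega^0$ is stopped at $t_0$.

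\step1 The function $\Lambda=\cE_K[\chi(\cdot-\omega^0)]$ is nonnegative, l.s.c., supermedian, and finite at $\theta_0$. Its sublevel sets are compact, because $\Lambda(t,\omega)\ge\chi((\omega-\omega^0)_{t\wedge\cdot})$. By Lemma~\ref{calculus}(i), we may replace $u$ and $v$ by $u-\kappa\Lambda$ and $v+\kappa\Lambda$, with $\kappa>0$ small. The sets $\{u\ge c\}$ and $\{v\le c\}$ are then compact for all $c\in\R$. Fix $\e>0$ such that
\[
M=\max_\Theta\big(u-v-\e(T-t)\big)>0.
\]

\step2 In place of the smooth gauge of \cite{Zhou}, we use the polynomial
\[
\Psi(S,y)=S^2-3S|y|^2+3|y|^4\ge S^2/4.
\]
With $S=\max\{1/n,\ |(\omega-\omega')_{t\wedge\cdot}|_\infty^2\}$, maximize
\[
u(t,\omega)-v(t,\omega')-\e(T-t)-n\Psi(S,\omega_t-\omega'_t).
\]
The supremum is at least $M-1/n$. For large $n$ it is attained at a pair $\theta_n,\theta'_n$ in the compact set $\mathcal K=\{u\ge-C\}\cup\{v\le C\}$. Let $t_n$, $S_n$ and $y_n$ be the corresponding values of $t$, $S$ and $\omega_t-\omega'_t$. Since $nS_n^2$ is bounded, all limit points of $(\theta_n,\theta_n')$ lie on the diagonal. By semicontinuity they realize $M$, and $nS_n^2\to0$. As $u_T\le v_T$, we have $t_n<T$ for large $n$.

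Fix such an $n$. Extend $\theta_n$ and $\theta'_n$ by $(s,x)$ and $(s,x')$, where $|x|_\infty,|x'|_\infty\le\delta$ and $s<\delta<T-t_n$. Let $S$ and $y$ be the new values. If $\delta$ is small, then
\begin{equation}\label{freeze}
\Psi(S,y)\le\Psi(S_n,y).
\end{equation}
Indeed, if $|y_n|^2<S_n$, then $S=S_n$. If $|y_n|^2=S_n$, then $S_n\le S\le(|y_n|+2\delta)^2$, and $\partial_S\Psi=2S-3|y|^2$ is negative near $(S_n,y_n)$.

\step3 For $|s|<\delta$, $|y|<\delta$ and a large constant $R$, let
\[
\tilde u(s,y)=(-R)\vee\sup\big\{u(\theta_n\otimes(s,x)):\ |x|_\infty\le\delta,\ x_s=y\big\},
\]
where the set is empty if $s<0$. Define $\tilde v$ symmetrically from $v$ and $\theta'_n$. By Step~1, $\tilde u$ is u.s.c., and the supremum is attained wherever $\tilde u>-R$. The symmetric statements hold for $\tilde v$. Let $\psi(y)=n\Psi(S_n,y_n+y)$. By \eqref{freeze}, for $R$ large the function
\[
\tilde u(s,y)-\tilde v(s,y')+\e s-\psi(y-y')
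\]
attains its maximum at the origin, and there $\tilde u=u(\theta_n)>-R$ and $\tilde v=v(\theta_n')<R$.

Let $(\alpha,\beta,\gamma)$ be a parabolic superjet of $\tilde u$ at $(s,y)$, in the sense of \cite{CIL}. If $\tilde u(s,y)=-R$, this point is a minimum, and $\alpha=0$. Otherwise let $\theta$ attain the supremum. For $(s',x')$ near $0$ we have $u^\theta(s',x')\le\tilde u(s+s',y+x'_{s'})$. So $(\alpha+\e',\beta,\gamma+\e'I)\in\uJ u(\theta)$ for all $\e'>0$, and
\begin{equation}\label{finite}
\alpha+G(\theta,\beta,\gamma)\ge0.
\end{equation}
The point $\theta$ lies in the compact set $\{u\ge-R\}$. Hence $\alpha$ is bounded from below when $(\beta,\gamma)$ is bounded, and $\theta\to\theta_n$ when $s\to0$. The same arguments apply to $-\tilde v$.

\step4 These one-sided bounds are the hypothesis of the parabolic theorem of sums \cite[Theorem 8.3]{CIL}, with time reversed. Since $|y_n|^2\le S_n$, we have
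\[
|D\psi(0)|\le6nS_n^{3/2},\qquad\|D^2\psi(0)\|\le30nS_n.
\]
Apply that theorem with parameter $1/(30nS_n)$. It gives $(\alpha,\beta,\gamma)$ and $(\alpha',\beta,\gamma')$, in the closures of the superjets of $\tilde u$ and of the subjets of $\tilde v$ at the origin, such that $\beta=D\psi(0)$, $\alpha'-\alpha=\e$, and \eqref{matrix} holds with $\lambda=90nS_n$. Pass to the limit in \eqref{finite} and in its counterpart for $\tilde v$, and use \eqref{CIL}. This yields
\[
\e\le G(\theta_n,\beta,\gamma)-G(\theta'_n,\beta,\gamma')\le\rho\big(96\,nS_n^2+S_n^{1/2}\big).
\]
The right-hand side tends to $0$ as $n\to\infty$, a contradiction.
\end{proof}

\end{document}
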